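\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cA{{\mathcal A}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\un{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\title{Error estimates for non-consistent eigenvalue approximations:\\
A short proof of the Canc\`es--Ehrlacher--Maday theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the convergence theorem of Canc\`es, Ehrlacher and Maday for non-consistent approximations of a discrete eigenvalue of a self-adjoint operator. The eigenvalue may lie in a spectral gap, and the operator need not be semibounded. The proof rests on two elementary lemmas and uses the discrete inf-sup condition at a single point. It needs no contour integral, no auxiliary source problem and no Strang lemma. All the estimates are recovered, and one of the two no-pollution hypotheses turns out to be superfluous.
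\end{abstract}

\section{Introduction}

The subject of this article is the error made when a discrete eigenvalue $\lambda$ of a self-adjoint operator $A$, and its eigenvectors, are computed from a finite dimensional problem
\begin{equation}\label{eq:geneig}
\left\{
\begin{array}{l}
\mbox{find } (\phi_n,\lambda_n)\in (X_n\setminus\{0\})\times\R \mbox{ such that}\\
\forall v\in X_n,\quad a_n(\phi_n,v)=\lambda_n m_n(\phi_n,v).
\end{array}
\right.
\end{equation}
In the standard Galerkin method, $a_n$ is the form $a$ of $A$ and $m_n$ is the scalar product $m$ of the underlying space. Truncating the domain or using a quadrature rule changes the forms, and the method becomes non-consistent. The motivating example is the supercell method for a crystal with a local defect. There $\lambda$ typically lies in a gap of the essential spectrum, where the usual min-max principle does not apply and where discretizations can create spurious eigenvalues. See \cite{LevSha,LS} on this phenomenon, called spectral pollution.

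Error estimates for eigenproblems are classical in the compact case \cite{BO}, also with numerical integration \cite{BanO}, and for Galerkin approximations of non-compact problems \cite{DNR}. Canc\`es, Ehrlacher and Maday \cite[Theorem~3.1]{CEM} obtained such estimates for \eqref{eq:geneig} with an arbitrary self-adjoint $A$, and derived from them the convergence rates of the supercell method. Their proof, the only one we know of in this generality, has three stages. Convergence of the eigenvalues is shown by contradiction, by applying the Banach--Ne\v{c}as--Babu\v{s}ka theorem and Strang's lemma to a continuous and a discrete source problem. The spectral projections are then compared by contour integration, with a new pair of source problems at each point of the contour. Finally, the eigenvectors are renormalized, and the numerator and the denominator of the discrete Rayleigh quotient are expanded separately.

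Here we work with one vector, the best approximation $u\in X_n$ of an exact eigenvector, and with its residual $(a_n-\lambda m_n)(u,\cdot)$. A stability lemma shows that a vector with a small residual is close, in the form norm, to its discrete spectral projection. A consistency lemma shows that the residual of $u$ is small, and smaller still on test vectors close to the eigenvector. Each assertion of the theorem follows in a few lines.

Section~\ref{sec:approx} sets up the notation. In Section~\ref{sec:result}, we state the theorem and relate the argument to earlier work. The whole proof is in Section~\ref{sec:proof}. The verification of the hypotheses for the supercell method \cite[Sections~5 and~6]{CEM} is a separate matter, which we do not revisit.

\section{The operator and its approximations}\label{sec:approx}

\subsection{Notation}

Let $A$ be a self-adjoint operator on a separable Hilbert space $\cH$ with scalar product $m$. Its form $a$ is defined on $Q:=D(|A|^{1/2})$, which is a Hilbert space for the norm given by
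$$
\|\phi\|_Q^2:=\|\phi\|_\cH^2+\big\||A|^{1/2}\phi\big\|_\cH^2 .
$$
Thus $\|\phi\|_\cH\le\|\phi\|_Q$ and $|a(\phi,\psi)|\le\|\phi\|_Q\|\psi\|_Q$. Following \cite{CEM}, we use symmetric bilinear forms, hence real scalars. For Hermitian forms on a complex space, it suffices to replace the squares of coordinates below by squared moduli.

\subsection{Non-consistent approximations}

An \emph{approximation} of $A$ is a sequence $(X_n,a_n,m_n)_{n\in\N}$, where $X_n\neq\{0\}$ is a finite dimensional subspace of $Q$, $a_n$ and $m_n$ are symmetric bilinear forms on $Q$, and $m_n$ is positive definite on $X_n$. We write $\Pi_n^Q$ and $\Pi_n^\cH$ for the orthogonal projections onto $X_n$ in $Q$ and in $\cH$.

Let $\cA_n$ and $\cM_n$ be the operators on $X_n$ that represent $a_n$ and $m_n$ with respect to $m$, and let $A_n:=\cM_n^{-1/2}\cA_n\cM_n^{-1/2}$. Applying $\cM_n^{-1/2}$ to an orthonormal eigenbasis of $A_n$, with eigenvalues $\nu_j$, gives a basis $(e_j)$ of $X_n$ such that
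\begin{equation}\label{eq:basis}
m_n(e_j,e_k)=\delta_{jk},\qquad a_n(e_j,e_k)=\nu_j\delta_{jk}.
\end{equation}
The dependence of $e_j$ and $\nu_j$ on $n$ is left implicit. In particular, $\sigma(A_n)\subset\R$ is the set of eigenvalues of \eqref{eq:geneig}. The notation $\lambda\in\varliminf\sigma(A_n)$ means that $\dist(\lambda,\sigma(A_n))\to0$.

\section{The abstract convergence theorem}\label{sec:result}

\subsection{General approximations}

The assumptions are those of \cite{CEM}.
\begin{itemize}
\item[(A1)] $\|\phi-\Pi_n^Q\phi\|_Q\to0$ for every $\phi\in Q$.
\item[(A2)] There are constants $0<\gamma\le\Gamma$ such that, for all $n$ and all $v,w\in X_n$,
$$
\gamma\|v\|_\cH^2\le m_n(v,v)\le\Gamma\|v\|_\cH^2,\qquad |a_n(v,w)|\le\Gamma\|v\|_Q\|w\|_Q .
$$
\item[(A3)] If $K\subset\C$ is compact and $\dist(K,\sigma(A_n))$ is bounded away from zero along a subsequence, then there is $c_K>0$ such that, for all $n$ in this subsequence and all $\mu\in K$,
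$$
\inf_{w\in X_n\setminus\{0\}}\ \sup_{v\in X_n\setminus\{0\}}\frac{|(a_n-\mu m_n)(w,v)|}{\|w\|_Q\|v\|_Q}\ge c_K .
$$
\item[(A4)] There are symmetric bilinear forms $\widetilde a_n,\widetilde m_n$ on $Q$ obeying the bounds in (A2), and seminorms $r_n^a,r_n^m,s_n^a,s_n^m$ on $Q$ tending pointwise to zero, such that, for all $\phi,\psi\in Q$ and $v\in X_n$,
\begin{align*}
|(a-\widetilde a_n)(\phi,\psi)|&\le r_n^a(\phi)\,r_n^a(\psi),\\
|(m-\widetilde m_n)(\phi,\psi)|&\le r_n^m(\phi)\,r_n^m(\psi),\\
|(a_n-\widetilde a_n)(\Pi_n^Q\phi,v)|&\le s_n^a(\phi)\,\|v\|_Q,\\
|(m_n-\widetilde m_n)(\Pi_n^Q\phi,v)|&\le s_n^m(\phi)\,\|v\|_Q .
\end{align*}
Moreover, $r_n^a,s_n^a\le\kappa\|\cdot\|_Q$ and $r_n^m,s_n^m\le\kappa\|\cdot\|_\cH$, with $\kappa$ independent of $n$.
\end{itemize}
In the supercell method, $r_n^a$ and $r_n^m$ measure the truncation of the domain, while $s_n^a$ and $s_n^m$ measure the quadrature error.

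\medskip

Fix a discrete eigenvalue $\lambda$ of $A$, of multiplicity $q$, and let $\cP$ be the orthogonal projection of $\cH$ onto $E:=\Ker(A-\lambda)$. Let $\cR_n^a,\cR_n^m,\cS_n^a,\cS_n^m$ be the suprema of $r_n^a,r_n^m,s_n^a,s_n^m$ over $\{\psi\in E,\ \|\psi\|_\cH=1\}$, and set
$$
D_n:=\big\|(1-\Pi_n^Q)\cP\big\|_{\cL(\cH,Q)}+\cR_n^a+\cR_n^m,\qquad S_n:=\cS_n^a+\cS_n^m .
$$
Each of these five terms is the supremum of a seminorm over the unit sphere of $E$, and so is at most the sum of the values of that seminorm on an orthonormal basis of $E$. Hence $D_n\to0$ and $S_n\to0$ by (A1) and (A4).

Given $\varepsilon>0$, we put $I:=(\lambda-\varepsilon/2,\lambda+\varepsilon/2)$ and
$$
\cP_n:=\cM_n^{-1/2}\,\un_I(A_n)\,\cM_n^{1/2}\,\Pi_n^\cH\ \in\cL(\cH).
$$
Thus $\cP_n=\cP_n\Pi_n^\cH$ and $\cP_ne_j=\un_I(\nu_j)e_j$, so that $\cP_n$ is a projection onto the span of the eigenvectors of \eqref{eq:geneig} with eigenvalues in $I$.

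\begin{theorem}\label{th:main}
Assume {\rm (A1)--(A4)}, and let $\varepsilon>0$.

\smallskip\noindent
{\bf 1. Convergence of the eigenvalues.} We have
\begin{equation}\label{eq:conv}
\lambda\in\varliminf_{n\to\infty}\sigma(A_n).
\end{equation}
{\bf 2. A priori error estimates.} There is a constant $C$ such that, for all large $n$,
\begin{gather}
\Rank(\cP_n)\ge q,\label{eq:dim}\\
\|(\cP-\cP_n)\cP\|_{\cL(\cH,Q)}\le C(D_n+S_n).\label{eq:proj1}
\end{gather}
Under the further hypothesis
$$
\mbox{\rm (B2)}\qquad \Rank(\cP_n)=q\ \mbox{ for all large } n,
$$
there is a constant $C$ such that, for all large $n$,
\begin{gather}
\|(\cP-\cP_n)\cP_n\|_{\cL(\cH,Q)}\le C(D_n+S_n),\label{eq:proj2}\\
\max_{\lambda_n\in\sigma(A_n)\cap I}|\lambda_n-\lambda|\le C(D_n^2+S_n).\label{eq:eig}
\end{gather}
\end{theorem}

These are exactly the conclusions of \cite[Theorem~3.1]{CEM}. There, the whole of Part~2 is subject to one more hypothesis:
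\begin{itemize}
\item[(B1)] in $(\lambda-\varepsilon,\lambda+\varepsilon)$, the only point of $\sigma(A)$, and the only cluster point of sequences $\lambda_n\in\sigma(A_n)$, is $\lambda$.
\end{itemize}
Its role is to keep $\sigma(A_n)$ away from the contour of integration, and we do not need it. In particular, \eqref{eq:dim} and \eqref{eq:proj1} hold whatever the number and the position of the spurious eigenvalues.

\subsection{The Galerkin case}

When $a_n=a$ and $m_n=m$, the theorem takes the following form, which contains \cite[Corollary~3.1]{CEM}.

\begin{corollary}\label{cor:galerkin}
Let $a_n=a$ and $m_n=m$, and assume {\rm (A1)}. If $A$ is semibounded, or if {\rm (A3)} holds, then the assertions of Theorem~\ref{th:main} are valid with $D_n=\|(1-\Pi_n^Q)\cP\|_{\cL(\cH,Q)}$ and $S_n=0$.
\end{corollary}

Even in this case, (B2) cannot be dropped or replaced by (B1). This is seen by the usual device of mixing vectors from the two sides of a gap \cite{LevSha,LS}.

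\begin{example}
Let $\psi,f_1,g_1,f_2,g_2,\dots$ be an orthonormal basis of $\cH$, and let $A\psi=0$, $Af_k=g_k$, $Ag_k=f_k$. For $n\ge2$, let $X_n$ be spanned by the $f_k$ and $g_k$ with $k<n$, by $\cos(1/n)\psi+\sin(1/n)f_n$, and by $g_n$. The Galerkin spectrum is $\{\pm1,\pm\sin(1/n)\}$. For $\lambda=0$ and $\varepsilon=1$, (A1) and (B1) hold and $D_n=O(1/n)$. Estimate \eqref{eq:eig} therefore fails. So does \eqref{eq:proj2}, because $(\cP-\cP_n)\cP_ng_n=-g_n$.
\end{example}

The ideas behind our proof are classical. That a vector with a small residual is close to a spectral subspace is the quasimode lemma of Vishik and Lyusternik \cite{VL}, and a case of the $\sin\theta$ theorem of Davis and Kahan \cite{DK}. Strang and Fix \cite[Chapter~6]{SF} expand a projected eigenvector in the discrete eigenbasis. The combination of a G\aa rding inequality with a duality argument is in the spirit of Schatz \cite{Schatz}. The cancellation which makes the eigenvalue error quadratic is standard \cite{BO}, and the dimension count leading from \eqref{eq:proj1} to \eqref{eq:proj2} is also used in \cite{CEM}.

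As regards the removal of (B1), the closest work is that of Strauss \cite{Strauss} on the Galerkin method for semibounded operators. He shows that the spectral projections converge strongly in the form norm despite pollution, and he characterizes pollution by the failure of a rank condition like (B2). A passage of his arXiv source file which is not typeset also derives the Galerkin case of \eqref{eq:proj1} for bounded $A$ by the quasimode argument.

The quasimode lemma does not apply directly under (A1)--(A4). The residual is small only in the norm dual to $\|\cdot\|_Q$, the conclusion is required in $\|\cdot\|_Q$, and no shift of $a_n$ need be coercive uniformly in $n$. Lemma~\ref{lem:stab} below deals with this point.

\section{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:galerkin}}\label{sec:proof}

Constants $C$ may depend on $\lambda$ and $\varepsilon$, but not on $n$ or on the vectors involved. We set $b:=a-\lambda m$, $b_n:=a_n-\lambda m_n$ and $\widetilde b_n:=\widetilde a_n-\lambda\widetilde m_n$, and measure the residual of $w\in X_n$ by the seminorm
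$$
\rho_n(w):=\sup\big\{|b_n(w,v)|,\ v\in X_n,\ \|v\|_Q\le1\big\}.
$$

\subsection{Stability and consistency}

Since $\sigma(A_n)$ is real, (A3) applies to $K=\{\lambda+i\}$ along the whole sequence. We have $a_n-(\lambda+i)m_n=b_n-im_n$, and $|m_n(w,v)|\le\Gamma\|w\|_\cH\|v\|_Q$ on $X_n$ by (A2) and the Cauchy--Schwarz inequality. Hence\footnote{The same holds if (A3) is read on the complexification of $X_n$, since complexifying a real linear form on a Hilbert space does not change its norm.}
\begin{equation}\label{eq:garding}
\forall w\in X_n,\qquad \|w\|_Q\le C\big(\rho_n(w)+\|w\|_\cH\big).
\end{equation}
This is the only use of (A3).

\begin{lemma}[Stability]\label{lem:stab}
For all $n$, we have $\|\cP_n\|_{\cL(\cH,Q)}\le C$ and
$$
\forall w\in X_n,\qquad \|w-\cP_nw\|_Q\le C\rho_n(w).
$$
\end{lemma}

\begin{proof}
Put $t_j:=\nu_j-\lambda$. In the coordinates of the basis \eqref{eq:basis}, $b_n(w,v)=\sum t_jw_jv_j$, and $\cP_n$ keeps the coordinates with $|t_j|<\varepsilon/2$. For $v\in X_n$, (A2) and the Cauchy--Schwarz inequality give the first two of the bounds
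\begin{equation}\label{eq:coord}
\|v\|_\cH^2\le\frac1\gamma\sum v_j^2,\qquad
\rho_n(v)^2\le\Gamma\sum t_j^2v_j^2,\qquad
\|v\|_Q^2\le C\sum(1+t_j^2)v_j^2,
\end{equation}
and the third follows from them by \eqref{eq:garding}. It yields $\|\cP_nw\|_Q^2\le C\sum w_j^2\le C\|w\|_\cH^2$ for $w\in X_n$. As $\cP_n=\cP_n\Pi_n^\cH$, this proves the first claim.

For the second, define $N\ge0$ and a test vector $v\in X_n$ by
$$
N^2:=\sum\frac{t_j^2}{1+t_j^2}\,w_j^2,\qquad v_j:=\frac{t_j}{1+t_j^2}\,w_j .
$$
Then $b_n(w,v)=N^2$, and $\|v\|_Q\le CN$ by \eqref{eq:coord}. Therefore $N\le C\rho_n(w)$. The weight $t^2/(1+t^2)$ is at least $t^2/C$ for $|t|<\varepsilon/2$, and at least $1/C$ for $|t|\ge\varepsilon/2$. By \eqref{eq:coord} again, $\rho_n(\cP_nw)\le CN$ and $\|w-\cP_nw\|_\cH\le CN$. Applying \eqref{eq:garding} to $w-\cP_nw$, we get
\[
\|w-\cP_nw\|_Q\le C\big(\rho_n(w)+\rho_n(\cP_nw)+\|w-\cP_nw\|_\cH\big)\le C\rho_n(w).\qedhere
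\]
\end{proof}

\begin{lemma}[Consistency]\label{lem:cons}
Let $\psi\in E$ with $\|\psi\|_\cH=1$, and let $u:=\Pi_n^Q\psi$. For all $v\in X_n$ and $\theta\in\{0,1\}$,
$$
|b_n(u,v)|\le C\big(\theta D_n^2+D_n\|v-\theta\psi\|_Q+S_n\|v\|_Q\big).
$$
In particular, $\theta=0$ gives $\rho_n(u)\le C(D_n+S_n)$.
\end{lemma}

\begin{proof}
Since $b(\psi,\cdot)=b(\cdot,\psi)=0$ on $Q$,
$$
b_n(u,v)=b(u-\psi,v-\theta\psi)+(\widetilde b_n-b)(u,v)+(b_n-\widetilde b_n)(u,v).
$$
As $\|u-\psi\|_Q\le D_n$, the first term has modulus at most $CD_n\|v-\theta\psi\|_Q$. By (A4), the other two have moduli at most $Cr(u)r(v)$ and $CS_n\|v\|_Q$, where $r:=r_n^a+r_n^m$. The seminorm $r$ satisfies $r(\psi)\le D_n$ and $r\le2\kappa\|\cdot\|_Q$, so the triangle inequality gives
\[
r(u)\le(1+2\kappa)D_n,\qquad r(v)\le\theta D_n+2\kappa\|v-\theta\psi\|_Q.\qedhere
\]
\end{proof}

\subsection{Proof of (\ref{eq:conv}), (\ref{eq:dim}) and (\ref{eq:proj1})}

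With $\psi$ and $u$ as in Lemma~\ref{lem:cons}, write
$$
\psi-\cP_n\psi=(1-\cP_n)(\psi-u)+(u-\cP_nu).
$$
By Lemma~\ref{lem:stab}, the two terms have $Q$-norms at most $CD_n$ and $C\rho_n(u)$. Lemma~\ref{lem:cons} and homogeneity then give
\begin{equation}\label{eq:key}
\forall\psi\in E,\qquad\|\psi-\cP_n\psi\|_Q\le C(D_n+S_n)\|\psi\|_\cH,
\end{equation}
which is \eqref{eq:proj1}. Since $D_n+S_n\to0$, it follows that, for large $n$,
\begin{equation}\label{eq:inj}
\forall\psi\in E,\qquad\|\psi\|_\cH\le2\|\cP_n\psi\|_\cH .
\end{equation}
So $\cP_n$ is injective on $E$, which proves \eqref{eq:dim}. In particular, $\sigma(A_n)$ meets $I$ for all large $n$. As $\varepsilon>0$ is arbitrary, \eqref{eq:conv} follows.

\subsection{Proof of (\ref{eq:proj2}) and (\ref{eq:eig})}

Assume (B2) and let $n$ be large. By \eqref{eq:inj}, $\cP_n$ maps $E$ onto $\Ran(\cP_n)$.

Given $f\in\cH$, choose $\psi\in E$ with $\cP_n\psi=\cP_nf$. Then $\|\psi\|_\cH\le C\|f\|_\cH$ by \eqref{eq:inj} and Lemma~\ref{lem:stab}, and
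$$
(\cP-\cP_n)\cP_nf=(\cP-1)\cP_n\psi=(1-\cP)(\psi-\cP_n\psi).
$$
The orthogonal projection $1-\cP$ commutes with $|A|^{1/2}$, so it is a contraction of $Q$. Hence \eqref{eq:key} gives \eqref{eq:proj2}.

Now let $(\phi,\lambda_n)$ solve \eqref{eq:geneig} with $\lambda_n\in I$. Since $\phi\in\Ran(\cP_n)$, we can scale it so that $\phi=\cP_n\psi$ with $\psi\in E$ and $\|\psi\|_\cH=1$. Testing \eqref{eq:geneig} with $u:=\Pi_n^Q\psi$ gives
$$
(\lambda_n-\lambda)\,m_n(u,\phi)=b_n(u,\phi).
$$
We have $\|\phi\|_Q\le C$ by Lemma~\ref{lem:stab} and $\|\phi-\psi\|_Q\le C(D_n+S_n)$ by \eqref{eq:key}. Since $D_n$ is bounded, Lemma~\ref{lem:cons} with $\theta=1$ yields $|b_n(u,\phi)|\le C(D_n^2+S_n)$. Finally, by (A2), \eqref{eq:key} and \eqref{eq:inj},
$$
|m_n(u,\phi)|\ge\gamma\|\phi\|_\cH^2-\Gamma\|u-\phi\|_\cH\|\phi\|_\cH\ge\frac\gamma4-C(D_n+S_n)\ge\frac\gamma8
$$
for large $n$. This proves \eqref{eq:eig}, and Theorem~\ref{th:main}.\qed

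\subsection{Proof of Corollary~\ref{cor:galerkin}}

Assumptions (A2) and (A4) hold with $\gamma=\Gamma=1$, $\widetilde a_n=a$, $\widetilde m_n=m$ and zero seminorms. Since (A3) was used only to obtain \eqref{eq:garding}, it remains to check this inequality for semibounded $A$. If $\pm A\ge-M$ with $M\ge0$, then $|A|\le\pm A+2M$, so that for $w\in X_n$,
$$
\|w\|_Q^2\le|b(w,w)|+(1+2M+|\lambda|)\|w\|_\cH^2\le\big(\rho_n(w)+C\|w\|_\cH\big)\|w\|_Q .
$$
This gives \eqref{eq:garding}.\qed

\end{document}
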